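\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\conv}{\operatorname{conv}}
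\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Generic Secure Groupcast: Capacity Region and Nonlinear Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure groupcast, a transmitter uses shared keys to broadcast a message that $N$ qualified receivers must decode and that none of $E$ eavesdropping receivers may learn. We consider generic linear keys, where Receiver $k$ holds $d_k$ random linear combinations of $m$ symbols from a finite field. The capacity was known in two extreme regimes and in a few further cases. We determine the entire region of achievable rates and broadcast bandwidths, in the limit of large field size, for all $N,E,m$ and $d_k$. The region is given by an explicit finite linear program, and it is achieved with zero error and zero leakage. If $d_k=d$, $\gamma=m/d$ and $\min(N,E)\geq\gamma^2/(\gamma-1)$, the capacity is $d\gamma(\gamma-1)/(\gamma^2-\gamma+1)$. At $\gamma=2$ it is $2d/3$ for all $N,E\geq2$. Linear schemes do not suffice in general. The same construction shows that Khisti's upper bound on the secure degrees of freedom of the compound MISO wiretap channel is tight.
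\end{abstract}

\allowdisplaybreaks
\section{Introduction}
A one-time pad protects a message sent to one receiver. Secure groupcast, introduced by Sun \cite{Sun_shared}, asks what can be done when a group must receive the message, several outsiders are listening, and the keys of all parties are correlated. The transmitter shares a key with each of $K=N+E$ receivers and broadcasts one signal. Each of the first $N$ receivers must recover the message from the signal and its own key, and each of the other $E$ must learn nothing. The figures of merit are the message rate $R$, whose supremum is the capacity $C$, and the broadcast bandwidth $\beta$.

In \cite{Sun_generic}, Sun studied generic linear keys, each made of $d$ random linear combinations of $m=\gamma d$ independent symbols from a large field. He proved that $C=d$ for $\gamma\geq\min(N,E)+1$ and that $C=m-d$ for $\gamma\leq1+1/\min(N,E)$. For $N=E=2$ he found the capacity outside $5/3<\gamma<2$, provided that $d$ and $m$ may be scaled up together. For $\gamma=2$ he showed that $C/d$ approaches $2/3$ when only one of $N,E$ exceeds $2$ and the key matrices are built from diagonal blocks. The rest of the intermediate regime was left open. This includes full key matrices, simultaneous growth of $N$ and $E$, and the question of whether scaling $d$ and $m$ matters.

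The first question of this work is {\em what the capacity is for all parameters}. We answer it in the limit of large field size, allow unequal key dimensions, and find the whole tradeoff between $R$ and $\beta$ (Theorem \ref{thm:main}). The answer is a linear program over the dimension vectors of nested pairs of subspaces. These vectors are generated by an integer recursion due to Schofield \cite{Schofield}. The optimal scheme is nonlinear, and in general it has to be (Remark \ref{rem:linear}).

The second question is {\em when the answer has a closed form}. For equal key dimensions, Theorem \ref{thm:sym} shows that $C/d$ depends only on $N,E,\gamma$, and that there is a duality between qualified and eavesdropping receivers. It gives the exact boundaries of the two extreme regimes and completes the case $N=E=2$. For each $\gamma$, it gives a formula for all but at most three values of $\min(N,E)$. For those values we have the linear program, in four variables, but in general no formula.

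A close relative of our problem is the Gaussian compound wiretap channel with $m$ transmit antennas and single-antenna receivers. Khisti \cite{Khisti} showed that for $\min(N,E)\geq m$ its secure degrees of freedom lie between $1-1/m$ and $1-1/(m^2-m+1)$. To our knowledge this gap has remained open. Our construction attains the upper bound (Theorem \ref{thm:gauss}).

Several of our tools come from earlier work. Monomial precoding is due to Cadambe and Jafar \cite{CJ}, and its version with integer coefficients to Motahari et al.\ \cite{Motahari}. Con and Tamo \cite{ConTamo} used nonlinear codes over large prime fields for Reed--Solomon repair. The closest work in method is Sun's solution of generic symmetric distributed linear computation \cite{Sun_computation}. It combines monomial alignment of sets over arbitrary large finite fields with quiver representations and entropy bounds of Brascamp--Lieb type \cite{BCCT,CC}. Our converse is a two-level bound of this type, proved by parametric submodular minimization \cite{Topkis}. The polytope of subrepresentations, and the vanishing of homomorphisms at its vertices, are studied by Fei \cite{Fei}. The new difficulty is the one noted in \cite[Remark 2]{Sun_generic}: noise must align at the qualified receivers while the whole signal aligns at the eavesdroppers, and neither alignment may occur at the other group. We resolve it by joining the two groups through a polynomial matrix in one auxiliary variable, with degrees read off from an optimal flag of subrepresentations.

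\bigskip
{\it Notation: We write $[K_1:K_2]=\{K_1,\dots,K_2\}$. The index $q$ always ranges over $[1:N]$, and $e$ over $[N+1:K]$. Entropies are in $p$-ary units. The abbreviation w.h.p.\ means with probability tending to $1$ as the field size $p$ tends to infinity through prime powers, all other parameters being fixed.}

\section{Problem Statement}
Let $\bs$ be uniform on $\F_p^m$. The key of Receiver $k\in[1:K]$ is $z_k=\bH_k\bs$, where $\bH_k\in\F_p^{d_k\times m}$ and $1\leq d_k\leq m$. The entries of the $\bH_k$ are drawn independently and uniformly from $\F_p$. They are then fixed and known to everyone. Let $\bS$ and $Z_k$ denote $L$ independent blocks of $\bs$ and $z_k$.

The message $W$ is uniform on $\F_p^{L_W}$ and independent of $\bS$. The transmitter knows $W$ and all keys, and may use private randomness. It broadcasts $X\in\F_p^{L_X}$ subject to
\begin{align}
\mbox{[Correctness]}\quad&H(W|X,Z_q)=0\quad\mbox{for all }q,\label{corr}\\
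\mbox{[Security]}\quad&I(W;X,Z_e)=0\quad\mbox{for all }e.\label{sec}
\end{align}
A pair $(R,\beta)$ is achievable if some such scheme has $L_W/L\geq R$ and $L_X/L\leq\beta$. The capacity $C$ is the supremum of achievable $R$. For $d_k=d$ this is the generic setting of \cite{Sun_generic}. If the keys do not determine $\bS$, the transmitter can sample $\bS$ from its conditional distribution given the keys. We may therefore assume that it knows $\bS$.

\subsection{Preliminary Result}
Consider the directed graph with vertices $a,b,1,\dots,K$ and arrows $a\to b$, $a\to q$ and $b\to e$. A {\em representation} $M$ consists of a finite-dimensional vector space $M_v$ for each vertex $v$, together with linear maps
\[
\bG:M_a\to M_b,\qquad \bA_q:M_a\to M_q,\qquad \bB_e:M_b\to M_e .
\]
A {\em subrepresentation} is a family of subspaces that these maps respect. The dimension vector is $\dim M=(\dim M_v)_v$. For vectors $x,y$ indexed by the vertices, put
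\[
\langle x,y\rangle=\sum_v x_vy_v-x_ay_b-x_a\sum_qy_q-x_b\sum_ey_e .
\]
For each nonnegative integer vector $x$, define a finite set $\cS(x)$ of integer vectors $0\leq y\leq x$ by recursion. It contains $x$, and for $y\neq x$,
\begin{equation}\label{rec}
y\in\cS(x)\iff\langle y',x-y\rangle\geq0\ \mbox{ for all }y'\in\cS(y).
\end{equation}

\begin{theorem}\label{thm:scho}
{\normalfont(Schofield \cite{Schofield}; Crawley-Boevey \cite{CB} in arbitrary characteristic)}
Over an algebraically closed field, every representation of dimension $x$ has a subrepresentation of dimension $y$ if and only if $y\in\cS(x)$.
\end{theorem}

\section{Capacity Region}
Let $\delta=(m,m,d_1,\dots,d_K)$ and $\cP=\conv\cS(\delta)$. Call $x\in\cP$ {\em feasible} if
\begin{equation}\label{feas}
x_e\leq x_a\ \mbox{ for all }e,\qquad\quad x_b-x_a+x_q\leq d_q\ \mbox{ for all }q.
\end{equation}
Define
\begin{align*}
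\cR^*&=\{(R,\beta):\ R\leq x_b-x_a\mbox{ and }\beta\geq m-x_a\mbox{ for some feasible }x\},\\
C^*&=\max\{x_b-x_a:\ x\mbox{ feasible}\}.
\end{align*}
Neither depends on the field or on the key matrices.

\begin{theorem}\label{thm:main}
Fix $N,E\geq1$, the dimensions $m,d_1,\dots,d_K$, and $\epsilon>0$. For generic secure groupcast, the following hold w.h.p.
\begin{enumerate}
\item Every achievable pair $(R,\beta)$ lies in $\cR^*$. This remains true with $o(L)$ in place of $0$ in (\ref{corr}) and (\ref{sec}).
\item For every $(R,\beta)\in\cR^*$, the pair $(R-\epsilon,\beta+\epsilon)$ is achievable, with zero error and zero leakage.
\end{enumerate}
In particular, $C\to C^*$ in probability as $p\to\infty$.
\end{theorem}

The proof is given in Sections \ref{sec:pairs}--\ref{sec:ach}. To interpret the result, think of a noise space $\cX_a$ inside a signal space $\cX_b$, of dimensions $x_a$ and $x_b$. The message occupies $\cX_b/\cX_a$. Eavesdropper $e$ sees $x_e$ dimensions of the signal, and the first constraint in (\ref{feas}) says that there is enough noise to fill them. Qualified Receiver $q$ sees $x_q$ dimensions of noise, and the second constraint says that there is room left for the message. The theorem states that these counts are the only obstructions.

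\begin{example}\label{ex:two}
($d_k=1$, $m=2$, any $N,E\geq2$) We describe the algebra behind the rate $2/3$. Write
\[
\bH_q=\bA_q,\qquad\bH_e=\bB_e\bG,\qquad\bG=\bG_0+t\bG_1,
\]
and regard $t$ and the entries of $\bA_q,\bB_e,\bG_0,\bG_1$ as indeterminates. Let $\TT$ be the field that they generate. Let $\KK$ be the subfield obtained by using $t^3$ in place of $t$, so that $\TT=\KK\oplus\KK t\oplus\KK t^2$. Take the $\KK$-spaces
\[
\cX_a=\KK^2\ \subset\ \cX_b=\bG^{-1}(\KK+\KK t)^2,
\]
of dimensions $2$ and $4$. Every eavesdropper maps $\cX_b$ into $\KK+\KK t$, and the image of $\cX_a$ already fills this space.

Now suppose that $\xi\in\cX_b$ and $\bA_q\xi=0$. Write $\xi=(\lambda_0+\lambda_1t+\lambda_2t^2){\bf a}$, where ${\bf a}\in\KK^2$ spans the kernel of $\bA_q$. The coefficient of $t^2$ in $\bG\xi$ is $\lambda_2\bG_0{\bf a}+\lambda_1\bG_1{\bf a}$, and it must vanish. Hence $\lambda_1=\lambda_2=0$ and $\xi\in\cX_a$. So every qualified receiver can resolve $\cX_b/\cX_a$.

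Thus two of the three $\KK$-dimensions in a key symbol carry the message, however many receivers there are. Section \ref{sec:code} imitates $\KK$ by a subset of $\F_p$ of size about $p^{1/3}$.
\end{example}

\begin{remark}\label{rem:linear}
In Example \ref{ex:two}, w.h.p.\ no $\F_p$-linear scheme has rate above $1/2$, for any $L$. By \cite[Section 4]{Sun_generic}, a linear scheme gives a subspace $\mathcal V\subseteq\F_p^{1\times2}\otimes\F_p^L$ and a linear map $\phi:\mathcal V\to\F_p^{L_W}$ as follows. Write $\mathcal V\cap(\bH_k\otimes\F_p^L)=\bH_k\otimes\mathcal V_k$. Then $\phi$ is onto on each $\bH_q\otimes\mathcal V_q$ and zero on each $\bH_e\otimes\mathcal V_e$. Any two of the $\bH_k$ are independent w.h.p. So $\F_p^{1\times2}\otimes(\mathcal V_1\cap\mathcal V_2)$ lies in $\mathcal V$, and the conditions for two eavesdroppers force $\phi$ to vanish on it. Therefore
\[
2L_W\leq\dim\mathcal V_1+\dim\mathcal V_2-2\dim(\mathcal V_1\cap\mathcal V_2)\leq L.
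\]
A similar limitation of linear codes appears in \cite{Sun_fourline} for distributed computation.
\end{remark}

\section{Equal Key Dimensions}
Now let $d_k=d<m$ for all $k$. Put $\gamma=m/d$ and $\gamma'=\gamma/(\gamma-1)=m/(m-d)$. Call a vector {\em symmetric} if $x_1=\dots=x_N$ and $x_{N+1}=\dots=x_K$.

\begin{theorem}\label{thm:sym}
For equal key dimensions, the following hold.
\begin{enumerate}
\item[(a)] The ratio $C^*/d$ depends only on $N,E,\gamma$, and $C^*(N,E,d,m)=C^*(E,N,m-d,m)$. The region $\cR^*$ is unchanged if the recursion (\ref{rec}) is run on symmetric vectors only.
\item[(b)] For all $N$ and $E$,
\begin{equation}\label{bal}
\frac{C^*}{d}\geq\frac{\gamma(\gamma-1)}{\gamma^2-\gamma+1}.
\end{equation}
Equality holds if $\min(N,E)\geq\gamma^2/(\gamma-1)$, and also if $\gamma$ is an integer and $\min(N,E)\geq\gamma$. In both cases the least bandwidth in $\cR^*$ at rate $R\in[0,C^*]$ is $\gamma R$.
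\item[(c)] The extreme regimes are exactly
\begin{align*}
C^*=d&\iff\gamma\geq\min\Big(E+1,\ N+1-\frac{N-1}{E}\Big),\\
C^*=m-d&\iff\gamma'\geq\min\Big(N+1,\ E+1-\frac{E-1}{N}\Big).
\end{align*}
\item[(d)] If $N=E\geq2$, then
\[
\frac{C^*}{d}=\begin{cases}N(\gamma-1)/(N^2-N+1),&N\leq\gamma\leq N+1/N,\\ N/(N^2-N+1),&N\leq\gamma'\leq N+1/N.\end{cases}
\]
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:sym}. For $\gamma\geq2$, parts (b) and (c) give $C^*$ unless
\[
\gamma-1<\min(N,E)<\gamma+1+\frac1{\gamma-1},
\]
an interval that contains at most three integers. The case $\gamma<2$ follows by duality. Part (a) shows that the spatial normalization of \cite{Sun_generic} has no effect in the limit of large $p$. The other questions raised there are answered by the following special cases.

\begin{corollary}
If $N=E=2$ and $5/3\leq\gamma\leq2$, then $C^*=2d/3$. If $\gamma=2$, then $C^*=2d/3$ for all $N,E\geq2$ and every $d$.
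\end{corollary}

\subsection{The Compound Wiretap Channel}
Consider the real Gaussian channel in which Receiver $k$ observes $\bH_k{\bf x}$ plus unit-variance noise. Here $\bH_k\in\mathbb R^{1\times m}$ is fixed, and the input ${\bf x}\in\mathbb R^m$ has power at most $P$. The first $N$ receivers must decode a common message with vanishing error probability, while the leakage rate to each of the other $E$ must vanish. The secure degrees of freedom are the limit of the secrecy capacity divided by $\frac12\log P$ as $P\to\infty$.

\begin{theorem}\label{thm:gauss}
If $\min(N,E)\geq m\geq2$, then for Lebesgue-almost every $(\bH_1,\dots,\bH_K)$ the secure degrees of freedom equal $1-1/(m^2-m+1)$.
\end{theorem}

The upper bound is due to Khisti \cite[Theorem 2]{Khisti}, and holds whenever any $m$ of the $\bH_k$ are linearly independent. Achievability is proved in Section \ref{sec:gauss}.

\section{Proofs}
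\subsection{Subrepresentations and Nested Pairs}\label{sec:pairs}
We use repeatedly that subrepresentations satisfy
\begin{equation}\label{mod}
\dim(M'+M'')+\dim(M'\cap M'')=\dim M'+\dim M''.
\end{equation}

\begin{lemma}\label{lem:poly}
Let $M$ be a representation of dimension $x$ with uniformly random matrices over $\F_p$. W.h.p., its subrepresentations over $\overline\F_p$ have exactly the dimension vectors in $\cS(x)$, and the dimension vectors of its subrepresentations over $\F_p$ have convex hull $\conv\cS(x)$.
\end{lemma}

{\it Proof:} Let $0\leq y\leq x$ with $y\notin\cS(x)$. Grassmannians are projective over $\mathbb Z$. So by elimination theory, the representations that have a subrepresentation of dimension $y$ over $\overline\F_p$ are the common zeros of finitely many integer polynomials that do not depend on $p$. By Theorem \ref{thm:scho}, one of these polynomials is nonzero in each characteristic. The Schwartz--Zippel lemma \cite{Schwartz} bounds the probability of this event by $O(1/p)$. Together with Theorem \ref{thm:scho}, this proves the first claim.

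If $y$ is a vertex of $\conv\cS(x)$, then (\ref{mod}) shows that the subrepresentation of dimension $y$ is unique. It is therefore fixed by the Frobenius map, and so it is defined over $\F_p$. \hfill\QED

\medskip
From now on, let $M$ be uniformly random of dimension $\delta$, and set
\begin{equation}\label{keys}
\bH_q=\bA_q,\qquad\bH_e=\bB_e\bG.
\end{equation}
The matrix $\bG$ is invertible w.h.p., and conditionally on this event the $\bH_k$ are independent and uniform. It is therefore enough to prove Theorem \ref{thm:main} for the keys (\ref{keys}).

A {\em nested pair} is a pair of subspaces $\cX_a\subseteq\cX_b\subseteq\F_p^m$. Its {\em profile} is the vector
\[
\big(\dim\cX_a,\ \dim\cX_b,\ (\dim\bH_q\cX_a)_q,\ (\dim\bH_e\cX_b)_e\big).
\]
Identify $M_b$ with $M_a$ through $\bG$. A subrepresentation is then a nested pair together with subspaces that contain $\bH_q\cX_a$ and $\bH_e\cX_b$. Lowering $x_q$ or $x_e$ preserves (\ref{feas}). So Lemma \ref{lem:poly} gives, w.h.p.,
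\begin{equation}\label{prof}
\begin{array}{l}
\mbox{all profiles lie in $\cP$, and $\cR^*$ is unchanged}\\
\mbox{if $\cP$ is replaced by the convex hull of the profiles.}
\end{array}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}: Converse}
Fix a scheme. For a subspace $\cU$ of row vectors in $\F_p^{1\times m}$, let $\cU\bS$ be the corresponding linear combinations in all $L$ blocks. Put
\[
h_a(\cU)=H(\cU\bS|X,W)/L,\qquad h_b(\cU)=H(\cU\bS|X)/L.
\]
Both functions are nonnegative and submodular on the lattice of subspaces. Both grow by at most $1$ when one dimension is added. Their difference $h_b(\cU)-h_a(\cU)=I(\cU\bS;W|X)/L$ is nondecreasing in $\cU$.

For $v\in\{a,b\}$ and $\tau\in[0,1]$, let $f_v(\cU)=h_v(\cU)-\tau\dim\cU$. Given a subspace $\cH$, let $\cU_v(\cH,\tau)$ be the largest minimizer of $f_v$ among the subspaces of $\cH$. It exists because, by submodularity, the minimizers are closed under sums. The minimum value is piecewise linear in $\tau$, with slope $-\dim\cU_v(\cH,\tau)$ except at finitely many points. It equals $0$ at $\tau=0$ and $h_v(\cH)-\dim\cH$ at $\tau=1$. Hence
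\begin{equation}\label{layer}
h_v(\cH)=\int_0^1\big(\dim\cH-\dim\cU_v(\cH,\tau)\big)\,d\tau .
\end{equation}

Write $\cU_v(\tau)$ for the case $\cH=\F_p^{1\times m}$. We claim that
\begin{equation}\label{nest}
\cU_v(\cH,\tau)\subseteq\cU_v(\tau),\qquad\cU_b(\tau)\subseteq\cU_a(\tau).
\end{equation}
In each inclusion, call the left side $\cU$ and the right side $\cU'$. For the first,
\[
f_v(\cU+\cU')-f_v(\cU')\leq f_v(\cU)-f_v(\cU\cap\cU')\leq0 .
\]
For the second, the monotonicity of $h_b-h_a$ gives
\[
f_a(\cU+\cU')-f_a(\cU')\leq f_a(\cU)-f_a(\cU\cap\cU')\leq f_b(\cU)-f_b(\cU\cap\cU')\leq0 .
\]
In both cases the maximality of $\cU'$ forces $\cU\subseteq\cU'$.

Let $\cX_v(\tau)\subseteq\F_p^m$ be the annihilator of $\cU_v(\tau)$. By (\ref{nest}), $(\cX_a(\tau),\cX_b(\tau))$ is a nested pair. If $\cH_k$ is the row space of $\bH_k$, then
\[
\dim\bH_k\cX_v(\tau)=\dim\cH_k-\dim(\cH_k\cap\cU_v(\tau))\leq\dim\cH_k-\dim\cU_v(\cH_k,\tau).
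\]
Let $x$ be the average of the profile over $\tau\in[0,1]$. Then $x\in\cP$ by (\ref{prof}), and (\ref{layer}) gives
\[
Lx_a=H(\bS|X,W),\quad Lx_b=H(\bS|X),\quad Lx_q\leq H(Z_q|X,W),\quad Lx_e\leq H(Z_e|X).
\]
Security implies $I(W;X)=0$. With (\ref{corr}) and (\ref{sec}) we obtain
\begin{align*}
L_W&=I(W;\bS|X)=L(x_b-x_a),\\
L_W&=I(W;Z_q|X)\leq Ld_q-H(Z_q|X,W)\leq L(d_q-x_q),\\
Lx_e&\leq H(Z_e|X)=H(Z_e|X,W)\leq Lx_a,\\
L_X&\geq I(X;\bS|W)=L(m-x_a).
\end{align*}
Thus $x$ is feasible and $(L_W/L,L_X/L)\in\cR^*$. Under the relaxed constraints the same relations hold up to $o(L)$, and the compactness of $\cP$ gives the same conclusion in the limit. \hfill\QED

\subsection{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}
The feasible set is a rational polytope. By time sharing, it suffices to approach $(x_b-x_a,\,m-x_a)$ for each of its finitely many vertices $x$. We may assume $x_b>x_a$, since rate $0$ needs no transmission. Replace $x$ by a rational point that minimizes $\sum_ex_e$ among the feasible points with the same $(x_a,x_b)$, and fix this $x$.

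We first represent $x$ by a flag of subrepresentations. We then turn the flag into polynomial precoders, and the precoders into a code over $\F_p$.

\subsubsection{An optimal flag}
A {\em type} is a sequence $(y^1,\dots,y^r)$ of nonzero dimension vectors with sum $\delta$. There are finitely many types. A {\em flag} of this type in $M$ is a chain of subrepresentations $0=M^0\subset\dots\subset M^r=M$ whose factors $F^i=M^i/M^{i-1}$ have dimensions $y^i$.

The spaces $M_v$ carry $O(p^{\sum_v\sum_{i<j}y_v^iy_v^j})$ systems of subspace chains with these dimensions. The random matrix on an arrow $v\to v'$ respects a given system with probability $p^{-\sum_{i<j}y^i_vy^j_{v'}}$. Therefore
\begin{equation}\label{count}
\mathbb E\big[\mbox{number of flags of type }(y^1,\dots,y^r)\big]=O\big(p^{\sum_{i<j}\langle y^i,y^j\rangle}\big).
\end{equation}
Call a type {\em good} if the following hold for all $q$ and $e$.
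\begin{enumerate}
\item[(G1)] $x=\sum_iw_iy^i$ for some rational weights $1\geq w_1>\dots>w_r\geq0$.
\item[(G2)] $y^i_e\leq y^i_b$ for all $i$.
\item[(G3)] If $i<j$ and $y^i_a>y^i_e$, then $y^j_a\geq y^j_e$.
\item[(G4)] If $i<j$ and $y^i_a>y^i_b+y^i_q$, then $y^j_a\geq y^j_b+y^j_q$.
\item[(G5)] $\sum_{i<j}\langle y^i,y^j\rangle=0$.
\end{enumerate}

\begin{lemma}\label{lem:flag}
W.h.p., $M$ has a flag of good type.
\end{lemma}

{\it Proof:} W.h.p., the conclusion of Lemma \ref{lem:poly} holds and every $\bB_e$ is onto. By (\ref{count}), w.h.p.\ $M$ also has no flag with $\sum_{i<j}\langle y^i,y^j\rangle<0$. Assume these three properties, and write $|y|=\sum_vy_v$.

The point $x$ is the mean of $\dim M'$ under some distribution on the finitely many subrepresentations $M'$. Among such distributions, take one that maximizes the mean of $|\dim M'|^2$. Its support is a chain. Otherwise, by (\ref{mod}), we could increase this mean by moving mass from two incomparable members to their sum and their intersection. Thus $x=\sum_iw_iy^i$ for some flag and some weights $1\geq w_1\geq\dots\geq w_r\geq0$, where $w_i$ is the probability that $M'\supseteq M^i$.

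Among all flags and weights with this property, choose one that minimizes $\sum_iw_i^2|y^i|$. A minimum exists by compactness. Merging factors of equal weight makes the weights strictly decreasing. A solvable system of rational linear equations and inequalities has a rational solution, so the type satisfies (G1).

For $i<r$, the subrepresentation $M^i$ has mass $w_i-w_{i+1}>0$. If $\bB_eM^i_b\neq M^i_e$, then shrinking $M^i_e$ to $\bB_eM^i_b$ would give a feasible point with smaller $\sum_ex_e$ and the same $(x_a,x_b)$. This contradicts the choice of $x$. Hence $\bB_e$ is onto in every $M^i$, and so in every factor $F^i$. This gives (G2).

Fix $i<j$. Write $f^i$ and $f^j$ for the maps of $F^i$ and $F^j$ on an arrow $v\to v'$, and consider
\[
\partial:\bigoplus_v\Hom(F^i_v,F^j_v)\to\bigoplus_{v\to v'}\Hom(F^i_v,F^j_{v'}),\qquad(\partial\phi)_{v\to v'}=\phi_{v'}f^i-f^j\phi_v .
\]
The dimension of the source minus that of the target is $\langle y^i,y^j\rangle$.

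We claim that $\partial$ is injective. Suppose that $\partial\phi=0$ and $\phi\neq0$. Then $\ker\phi$ and $\operatorname{im}\phi$ are subrepresentations of $F^i$ and $F^j$, and we use them to refine the flag. For small $\eta>0$, give $F^i/\ker\phi$ the weight $w_i-\eta$, give $\operatorname{im}\phi$ the weight $w_j+\eta$, and leave the other weights unchanged. The weights remain ordered and in $[0,1]$. The two modified factors have the same dimension vector $y$, so the weighted sum is still $x$. The minimized quantity changes by $2\eta(w_j-w_i+\eta)|y|<0$, a contradiction.

It follows that every $\langle y^i,y^j\rangle$ with $i<j$ is at most $0$. Their sum is at least $0$, so all of them vanish. This gives (G5), and shows that $\partial$ is also surjective.

Suppose that $y^i_a>y^i_b+y^i_q$. Some nonzero $\xi\in F^i_a$ is killed by both $\bG$ and $\bA_q$, and then
\[
\big((\partial\phi)_{a\to b}\,\xi,\ (\partial\phi)_{a\to q}\,\xi\big)=-(\bG\phi_a\xi,\ \bA_q\phi_a\xi).
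\]
Since $\partial$ is surjective, the left side takes every value in $F^j_b\oplus F^j_q$. So $F^j_a$ maps onto this space, which proves (G4).

Finally, suppose that $y^i_a>y^i_e$. Some nonzero $\xi\in F^i_a$ has $\bB_e\bG\xi=0$, and then
\[
(\partial\phi)_{b\to e}\,\bG\xi+\bB_e(\partial\phi)_{a\to b}\,\xi=-\bB_e\bG\phi_a\xi .
\]
Choose $\phi$ with $(\partial\phi)_{b\to e}=0$ and with $(\partial\phi)_{a\to b}\,\xi$ arbitrary. Since $\bB_e$ is onto in $F^j$, so is $\bB_e\bG$. This proves (G3). \hfill\QED

\subsubsection{Polynomial precoders}\label{sec:pre}
We need an elementary fact about polynomial matrices. Let $\F[t]_{<h}$ denote the polynomials of degree less than $h$.

\begin{lemma}\label{lem:tile}
Let $(f_i)$ and $(g_j)$ be finite lists of nonnegative integers such that
\[
\sum_{j:\,g_j\leq\tau}g_j\leq\sum_{i:\,f_i\leq\tau}f_i\qquad\mbox{for all }\tau.
\]
Over any field $\F$, there is a matrix that maps $\bigoplus_i\F[t]_{<f_i}$ onto $\bigoplus_j\F[t]_{<g_j}$ and whose $(j,i)$ entry is either $0$ or $t^h$ with $0\leq h\leq g_j-f_i$.
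\end{lemma}

{\it Proof:} Drop the zeros and sort both lists in increasing order. Starting from a common origin, lay out consecutive integer intervals $I_i$ of sizes $f_i$, and also consecutive intervals $I'_j$ of sizes $g_j$. Label the points of $I'_j$, from left to right, by the monomials $1,\dots,t^{g_j-1}$ of the $j$th target.

By hypothesis, $I'_j$ is covered by the intervals $I_i$ with $f_i\leq g_j$. So $f_i\leq g_j$ whenever $I_i$ meets $I'_j$, and no $I_i$ strictly contains an $I'_j$. An interval $I_i$ that meets some $I'_j$ is therefore of one of two kinds.
\begin{itemize}
\item It lies inside $I'_j$. In position $(j,i)$, put the power of $t$ that shifts the monomials of source $i$ onto the points of $I_i$.
\item It starts in $I'_j$ and ends in $I'_{j+1}$, or past the last interval. Put $t^{g_j-f_i}$ in position $(j,i)$, and put $1$ in position $(j+1,i)$ if that row exists. The top $|I_i\cap I'_j|$ monomials of source $i$ then hit the points of $I_i\cap I'_j$, and the bottom $|I_i\cap I'_{j+1}|$ monomials hit those of $I_i\cap I'_{j+1}$.
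\end{itemize}
All other entries are $0$.

Join each source monomial to the target monomials that appear in its image. We have just found a matching in this bipartite graph that covers all target monomials. A source monomial has at most two neighbors, and they lie in consecutive targets. At most one $I_i$ crosses each boundary, so a monomial of target $j+1$ is linked in this way to at most one monomial of target $j$. The graph therefore has no cycle, because on a cycle a target monomial of largest index would have two such links. A forest has at most one perfect matching. Hence the square submatrix selected by our matching has determinant $\pm1$. \hfill\QED

\medskip
Fix a good type and weights as in (G1). Let $n$ be a common denominator of the weights, and put $n_i=nw_i$. At each vertex $v$, assign {\em level} $i$ to $y^i_v$ of the $\delta_v$ coordinates.

Define symbolic matrices $\widehat\bG,\widehat\bA_q,\widehat\bB_e$ as follows. The entry in a row of level $j$ and a column of level $i$ is $0$ if $j>i$. If $j\leq i$, it is a polynomial in $t$ of degree $n_j-n_i$ whose coefficients are new indeterminates. Let $u=(u_1,\dots,u_\nu)$ list all these coefficients. Put $\widehat\bH_q=\widehat\bA_q$ and $\widehat\bH_e=\widehat\bB_e\widehat\bG$.

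Let $\F$ be $\mathbb Q$ or a prime field $\F_\ell$, and put
\[
\TT=\F(u,t),\qquad\KK=\F(u,t^n).
\]
Then $1,t,\dots,t^{n-1}$ is a basis of $\TT$ over $\KK$. Let $\TT_h$ be the $\KK$-span of its first $h$ elements, and define
\[
\cL_v=\bigoplus_i\TT_{n_i}^{\,y^i_v}\subseteq\TT^{\delta_v},\qquad\dim_\KK\cL_v=nx_v .
\]
By the choice of degrees, the symbolic matrix on each arrow $v\to v'$ maps $\cL_v$ into $\cL_{v'}$.

\begin{lemma}\label{lem:pre}
Let $\rho=n(x_b-x_a)$. There are $\KK$-linear maps $\bJ_e:\KK^\rho\to\TT^m$ and $\Psi_q:\TT^{d_q}\to\KK^\rho$, and an element $\Delta\neq0$, such that for all $q$ and $e$,
\begin{equation}\label{design}
\widehat\bH_e\bJ_e=0,\qquad\Psi_q\widehat\bH_q\bJ_e=\Delta\,{\bf I},\qquad\Psi_q\widehat\bH_q\cL_a=0 .
\end{equation}
The element $\Delta$ and the matrix entries of these maps in the basis $(t^h)$ can be taken to be integer polynomials in $u$ and $t^n$. Their degrees and coefficients are bounded independently of $\F$.
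\end{lemma}

{\it Proof:} Note that if a finite sequence has a nonnegative sum, and no negative term comes after a positive one, then all its suffix sums are nonnegative.

We first show that
\begin{equation}\label{fill}
\widehat\bH_e\cL_a=\cL_e .
\end{equation}
In the monomial bases, the map $\cL_a\to\cL_e$ has entries in $\F[u]$. So it suffices to find one value of $u$ for which it is onto. By (G2), we may let $\widehat\bB_e$ select $y^i_e$ coordinates from each level $i$. The product $\widehat\bB_e\widehat\bG$ can then be any matrix that obeys the degree bounds. Apply Lemma \ref{lem:tile} with $y^i_a$ sources and $y^i_e$ targets of size $n_i$, for each $i$. Its hypothesis says that the suffix sums of the sequence $n_i(y^i_a-y^i_e)$ are nonnegative. This follows from (G3), since the total is $n(x_a-x_e)\geq0$.

Next we show that, for $\xi\in\TT^m$,
\begin{equation}\label{sep}
\widehat\bG\xi\in\cL_b\ \mbox{ and }\ \widehat\bA_q\xi\in\cL_q\quad\Longrightarrow\quad\xi\in\cL_a .
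\end{equation}
Pair two elements of $\TT$ by taking the coefficient of $t^{n-1}$ in their product, and extend this to vectors by summing over coordinates. This $\KK$-bilinear pairing is nondegenerate. We have $\TT_h^\perp=\TT_{n-h}$, and the adjoint of a matrix over $\TT$ is its transpose. So (\ref{sep}) follows once we know that
\[
(\widehat\bG^T,\widehat\bA_q^T):\ \cL_b^\perp\oplus\cL_q^\perp\to\cL_a^\perp
\]
is onto. This map has $y^i_b+y^i_q$ sources and $y^i_a$ targets of size $n-n_i$. Its entries have independent coefficients, and their degrees $n_j-n_i=(n-n_i)-(n-n_j)$ are those allowed in Lemma \ref{lem:tile}. The hypothesis of that lemma now says that the prefix sums of the sequence $(n-n_i)(y^i_b+y^i_q-y^i_a)$ are nonnegative. This follows from (G4), read in reverse order, since the total is $n(d_q-x_b-x_q+x_a)\geq0$. Specializing $u$ as before proves surjectivity.

The preimage of $\cL_b$ under $\widehat\bG$ contains $\cL_a$ and has dimension at least $nx_b$. Choose vectors $\xi_1,\dots,\xi_\rho$ in it that are independent modulo $\cL_a$. Since $\widehat\bH_e\xi_j\in\cL_e$, equation (\ref{fill}) lets us subtract an element of $\cL_a$ from $\xi_j$ to obtain a vector in $\ker\widehat\bH_e$. Take this vector as the $j$th column of $\bJ_e$. By (\ref{sep}), the vectors $\widehat\bH_q\xi_j$ are independent modulo $\cL_q$. Let $\Psi_q$ vanish on $\cL_q$ and send them to the standard basis. Then (\ref{design}) holds with $\Delta=1$, and clearing denominators makes all entries polynomials.

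A solution over $\mathbb Q$ with integer coefficients reduces to a solution over $\F_\ell$ for all but finitely many primes $\ell$. For each remaining prime, fix one solution over $\F_\ell$. This gives the uniform bounds. \hfill\QED

\subsubsection{A code over $\F_p$}\label{sec:code}
Let $\ev$ denote evaluation at a uniformly random point $(u,t)\in\F_p^{\nu+1}$.

\begin{lemma}\label{lem:code}
For every $\epsilon>0$, w.h.p.\ the pair $(x_b-x_a-\epsilon,\ m-x_a+\epsilon)$ is achievable with the key matrices $\bH_k=\ev(\widehat\bH_k)$.
\end{lemma}

{\it Proof:} {\em Alphabet.} Fix $\theta\in(0,1)$, to be chosen below, and write $p=\ell^\kappa$ with $\ell$ prime. We define an abelian group $\Gamma$ and an injection $\iota:\Gamma\to\F_p$. If $\kappa\geq\sqrt{\log p}$, let $\Gamma$ be an additive subgroup of $\F_p$ of order $\ell^{\lfloor\theta\kappa\rfloor}$, and let $\iota$ be the inclusion. Otherwise $\log\ell>\sqrt{\log p}$. In that case let $\Gamma=(\mathbb Z/Q)^\kappa$ with $Q=\lfloor\ell^\theta\rfloor$, and let $\iota$ use the representatives in $[0:Q-1]$ as coordinates in a basis of $\F_p$ over $\F_\ell$.

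Let $\Lambda_c$ be the set of sums of at most $c$ elements of $\pm\iota(\Gamma)$. In both cases, for each fixed $c$,
\[
|\Gamma|=p^{\theta+o(1)},\qquad|\Lambda_c|\leq p^{\theta+o(1)} .
\]
Moreover, for large $p$, the sum $\sum_e\iota(g_e)$ determines $\sum_eg_e$. In the second case this holds because $EQ\leq\ell$.

{\em Monomials.} For an integer $D\geq2$, let $\mathcal M_D$ be the set of monomials in $u_1,\dots,u_\nu,t^n$ in which each of these $\nu+1$ variables has exponent less than $D$. Let $\Pi\subset\F_p[u,t^n]$ be the set of polynomials supported on $\mathcal M_D$ with coefficients in $\iota(\Gamma)$. Through $\iota$, we identify $\Pi$ with the group $\Gamma^{\mathcal M_D}$. Let $\mathcal N$ be the set of vectors in $\F_p[u,t]^m$ whose coordinates of level $i$ lie in $\Pi+t\Pi+\dots+t^{n_i-1}\Pi$. Thus $|\mathcal N|=|\Pi|^{nx_a}$.

The maps of Lemma \ref{lem:pre} extend $\F_p[u,t^n]$-linearly. The identities (\ref{design}) persist, and $\Psi_q\widehat\bH_q\mathcal N=0$. By the bounds in that lemma, there is a constant $c$, independent of $D$, $\theta$ and $p$, with the following property. For all $\eta\in\mathcal N$ and $\omega_e\in\Pi^\rho$, every coordinate of $\eta$ and of $\widehat\bH_q(\eta+\sum_e\bJ_e\omega_e)$ lies in
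\[
\mathcal B=\Big\{\sum_{h=0}^{n-1}\sum_{\mu\in\mathcal M_{D+c}}\lambda_{h,\mu}\,t^h\mu\ :\ \lambda_{h,\mu}\in\Lambda_c\Big\}.
\]
Now set $\theta=(1-1/D)/\big(n(D+c)^{\nu+1}\big)$. Differences of elements of $\mathcal B$ have coefficients in $\Lambda_{2c}$, so there are at most $p^{1-1/D+o(1)}$ of them. By the Schwartz--Zippel lemma, each nonzero difference vanishes under $\ev$ with probability $O(1/p)$. Hence $\ev$ is injective on $\mathcal B$ w.h.p., and we assume this from now on. Note that
\[
|\Pi|^n=p^{\sigma+o(1)},\qquad\sigma=\Big(1-\frac1D\Big)\Big(\frac{D}{D+c}\Big)^{\nu+1}.
\]

{\em Encoding.} The set $\ev(\mathcal N)\subseteq\F_p^m$ has $|\mathcal N|$ elements. A collection of $\lceil p^m(1+m\ln p)/|\mathcal N|\rceil$ independent random translates of it misses a given point with probability less than $p^{-m}$. So this many translates suffice to cover $\F_p^m$. Fix such a cover.

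The message for one key block is an element $\omega$ of the group $\Pi^\rho$. The transmitter splits it into $E$ shares $\omega_{N+1},\dots,\omega_K\in\Pi^\rho$, chosen uniformly subject to their group sum being $\omega$. It computes
\[
\bs'=\bs-\ev\Big(\sum_e\bJ_e\omega_e\Big),
\]
and broadcasts the index of the first translate ${\bf c}+\ev(\mathcal N)$ that contains $\bs'$.

{\em Correctness.} Write $\bs'={\bf c}+\ev(\eta)$ with $\eta\in\mathcal N$. Receiver $q$ computes
\[
z_q-\bH_q{\bf c}=\ev\Big(\widehat\bH_q\big(\eta+\textstyle\sum_e\bJ_e\omega_e\big)\Big).
\]
Since $\ev$ is injective on $\mathcal B$, it recovers the vector of polynomials inside. Applying $\Psi_q$ gives $\Delta\sum_e\omega_e$, where the sum is taken in $\F_p[u,t^n]^\rho$. The receiver divides by the nonzero polynomial $\Delta$ and reads off the group sum $\omega$. No error is possible.

{\em Security.} The vector $\bs'$ is uniform and independent of the shares. The broadcast is a function of $\bs'$. Since $\widehat\bH_e\bJ_e=0$,
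\[
z_e=\bH_e\bs'+\ev\Big(\widehat\bH_e\sum_{e'\neq e}\bJ_{e'}\omega_{e'}\Big).
\]
So the view of Receiver $e$ is a function of $\bs'$ and of the $E-1$ shares other than $\omega_e$. The joint distribution of these variables does not depend on $\omega$.

{\em Rates.} Use $L$ independent copies of this code. Embed $\F_p^{L_W}$ in the set of message sequences, and embed the index sequences in $\F_p^{L_X}$. As $L\to\infty$, the rate tends to $\log_p|\Pi|^\rho=\sigma(x_b-x_a)+o(1)$, and the bandwidth tends to $m-\sigma x_a+o(1)$. Since $\sigma\to1$ as $D\to\infty$, a sufficiently large fixed $D$ proves the lemma. \hfill\QED

\subsubsection{Completion of the proof}
Call $M$ {\em bad} if $(x_b-x_a-\epsilon,\ m-x_a+\epsilon)$ is not achievable with the keys (\ref{keys}). This property does not depend on the bases of the spaces $M_v$.

Fix a good type and a system of subspace chains of that type, and condition on $M$ respecting this system. In adapted bases, the matrices of $M$ are then independent and uniform among the block triangular matrices. This is exactly the distribution of $\ev(\widehat\bG),\ev(\widehat\bA_q),\ev(\widehat\bB_e)$, because the constant coefficients of the nonzero entries are independent and uniform. By Lemma \ref{lem:code}, the conditional probability that $M$ is bad is $o(1)$.

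Sum over all such systems. By (\ref{count}) and (G5), the probability that $M$ is bad and has a flag of this type is $O(1)\cdot o(1)$. There are finitely many types, so Lemma \ref{lem:flag} shows that w.h.p.\ $M$ is not bad. \hfill\QED

\subsection{Proof of Theorem \ref{thm:sym}: Equal Key Dimensions}\label{sec:sym}
The region $\cR^*$ is deterministic. By (\ref{prof}), we may compute it from the nested pairs of any instance that has finitely many prescribed w.h.p.\ properties. In particular, we assume that all $\bH_k$ have rank $d$. Below, $x$ denotes an average of profiles, and $R=x_b-x_a$.

\subsubsection{Part (a): scaling, duality and symmetry}
For a dimension vector $y$, Lemma \ref{lem:poly} provides a representation $M(y)$ over an algebraically closed field whose subrepresentations have exactly the dimensions in $\cS(y)$.

Filter a subrepresentation of $M(y)^{\oplus j}$ by the partial direct sums. Its dimension vector is then a sum of $j$ elements of $\cS(y)$. By Theorem \ref{thm:scho}, the same is true of every element of $\cS(jy)$. It follows from (\ref{rec}) that $y\in\cS(\delta)$ implies $jy\in\cS(j\delta)$. These two facts give $\conv\cS(j\delta)=j\conv\cS(\delta)$. So $C^*/d$ depends only on $N,E,\gamma$.

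For duality, let $\bH'_k$ have row space $\ker\bH_k$, and exchange the two groups of receivers. The new row spaces are independent and uniform of dimension $m-d$. For every subspace $\cX$,
\[
\dim\bH'_k\cX^\perp=\dim(\cX+\ker\bH_k)-\dim\cX=m-d+\dim\bH_k\cX-\dim\cX .
\]
Hence the bijection $(\cX_a,\cX_b)\mapsto(\cX_b^\perp,\cX_a^\perp)$ preserves $x_b-x_a$ and exchanges the two families of constraints in (\ref{feas}). This proves the duality.

Finally, let $y$ be symmetric, and consider a linear function that is invariant under permutations within each group of receivers. By (\ref{mod}), the subrepresentations of $M(y)$ that maximize it are closed under sums. So there is a coordinatewise largest maximizer in $\cS(y)$, and by uniqueness it is symmetric. Therefore, for symmetric vectors, (\ref{rec}) needs to be tested only on symmetric $y'$. For the same reason, the symmetric points of $\cP$ are the convex combinations of the symmetric elements of $\cS(\delta)$. Symmetrizing a feasible point keeps it feasible and preserves $(x_a,x_b)$, which proves the last claim.

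\subsubsection{Part (b): many receivers}
Mixing the pairs $(0,0)$, $(0,\F_p^m)$ and $(\F_p^m,\F_p^m)$ gives any $0\leq x_a\leq x_b\leq m$, with $x_q=x_a/\gamma$ and $x_e=x_b/\gamma$. For $R\geq0$, take $x_a=m-\gamma R$ and $x_b=x_a+R$. This point is feasible provided that
\begin{equation}\label{Rb}
R\leq(\gamma-1)(m-\gamma R).
\end{equation}
This proves (\ref{bal}), with bandwidth $\gamma R$.

For the converse, we claim that under either hypothesis, w.h.p.,
\begin{equation}\label{ss}
\frac1N\sum_q\dim\bH_q\cX\geq\frac{\dim\cX}{\gamma}\qquad\mbox{for all subspaces }\cX,
\end{equation}
and likewise for the eavesdroppers. If $\gamma\leq N$ is an integer, then any $\gamma$ of the $\bH_q$ stack to an invertible matrix. Averaging over these subsets gives (\ref{ss}).

Suppose instead that $N\geq\gamma^2/(\gamma-1)$. By the count that led to (\ref{count}), the probability that some $\cX$ of dimension $h$ has $\dim\bH_q\cX=y_q$ for all $q$ is
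\[
O\big(p^{\,h(m-h)-\sum_q(h-y_q)(d-y_q)}\big).
\]
If the mean $\bar y$ of the $y_q$ is less than $h/\gamma$, then by convexity
\[
\sum_q(h-y_q)(d-y_q)\geq N(h-\bar y)(d-\bar y)>N\frac{\gamma-1}{\gamma^2}\,h(m-h)\geq h(m-h).
\]
So the exponent is negative, and (\ref{ss}) holds w.h.p.

Averaging (\ref{feas}) within each group now gives $R+x_a/\gamma\leq d$ and $x_b\leq\gamma x_a$. The first inequality says that $m-x_a\geq\gamma R$. The second says that $R\leq(\gamma-1)x_a$. Together they imply (\ref{Rb}).

\subsubsection{Part (c): extreme regimes}
Clearly $C^*\leq d$. If $\gamma\geq N+1$, then $C^*=d$ by \cite[Theorem 3]{Sun_generic} and Theorem \ref{thm:main}. So let $\gamma<N+1$, and put
\[
\cA=\bigcap_q\ker\bH_q,\qquad\cA'=\bigcap_e(\cA+\ker\bH_e).
\]
W.h.p., $\alpha=\dim\cA=\max(0,m-Nd)<d$, and every $\bH_e$ is injective on $\cA$. The spaces $(\cA+\ker\bH_e)/\cA$ are then independent and uniform of codimension $d-\alpha$ in $\F_p^m/\cA$. So w.h.p.
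\[
\alpha'=\dim\cA'/\cA=\max\big(0,\ m-\alpha-E(d-\alpha)\big).
\]
If $\alpha'\geq d$, take $\cX_a=\cA$ and any $\cX_b$ between $\cA$ and $\cA'$ of dimension $\alpha+d$. Its profile is feasible and has $R=d$.

Conversely, suppose that a feasible mixture has $R=d$. Then every $x_q$ is $0$, so every pair in the mixture has $\cX_a\subseteq\cA$. Hence $\dim\bH_e\cX_b\geq\dim\bH_e\cX_a=\dim\cX_a$, and the constraint $x_e\leq x_a$ forces $\bH_e\cX_b=\bH_e\cX_a$. It follows that $\cX_b\subseteq\cA'$ and $\cX_b\cap\cA=\cX_a$. Thus $d\leq\alpha'$.

Therefore $C^*=d$ if and only if $m+(E-1)\max(0,m-Nd)\geq(E+1)d$, which is the stated condition. The condition for $C^*=m-d$ follows by duality.

\subsubsection{Part (d): $N=E$}
Let $N\leq\gamma\leq N+1/N$. In the notation above, $\alpha=m-Nd\leq d/N$ and $\alpha'=N\alpha$. The stacked matrix of either group has a kernel of dimension $\alpha$. So $\sum_qx_q\geq x_a-\alpha$ and $\sum_ex_e\geq x_b-\alpha$. With (\ref{feas}), this gives
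\[
x_a-\alpha\leq N(d-R),\qquad R-\alpha\leq(N-1)x_a .
\]
Eliminating $x_a$ yields $R\leq N(m-d)/(N^2-N+1)$.

For equality, mix the pairs $(\cA,\cA')$, $(\cA,\F_p^m)$ and $(\F_p^m,\F_p^m)$ with probabilities $1-\pi$, $\pi-\pi'$ and $\pi'$, where
\[
\pi'=\frac{d-N\alpha}{(N^2-N+1)d},\qquad\pi=\frac{Nd}{d-\alpha}\,\pi'.
\]
These satisfy $0\leq\pi'\leq\pi\leq1$. The average profile has
\[
x_a=x_e=\alpha+N\pi'd,\qquad x_q=\pi'd,\qquad x_b=Nx_e+\alpha .
\]
Thus $R=(1-\pi')d=N(m-d)/(N^2-N+1)$, and both families in (\ref{feas}) hold with equality. The second range follows by duality. \hfill\QED

\subsection{Proof of Theorem \ref{thm:gauss}: Compound Wiretap Channel}\label{sec:gauss}
We use the following case of the theorem of Kleinbock and Margulis \cite{KM}. Fix $T\geq2$ distinct monomials in real variables, one of them equal to $1$. For almost every point and every $\epsilon>0$, there is $c'>0$ such that every nonzero integer combination of these monomials with coefficients bounded by $Q$ has absolute value at least $c'Q^{-(T-1)-\epsilon}$ at that point.

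Take $d_k=1$ and the type with two levels
\[
(y^1_a,y^1_b,y^1_q,y^1_e)=(0,m,0,1),\qquad(y^2_a,y^2_b,y^2_q,y^2_e)=(m,0,1,0).
\]
Let $n=m^2-m+1$, $n_1=m$ and $n_2=1$, and put $x=(n_1y^1+n_2y^2)/n$. Then (\ref{feas}) and (G1)--(G4) hold, and these are all that the proof of Lemma \ref{lem:pre} uses. We obtain integer precoders with $\rho=m^2-m$.

Evaluate them at a real point $(u,t)$. As in Section \ref{sec:code}, split a symbol $\omega\in(\mathbb Z/Q)^{\rho|\mathcal M_D|}$ into $E$ uniformly random additive shares. View each share $\omega_e$ as a vector of polynomials with coefficients in $[0:Q-1]$. Transmit
\[
{\bf x}=\lambda\,\ev\Big(\sum_e\bJ_e\omega_e\Big),
\]
where $\lambda$ is a constant multiple of $\sqrt P/Q$, chosen to meet the power constraint. Since $\widehat\bH_e\bJ_e=0$, the output of every eavesdropper is independent of $\omega$.

The noiseless output of Receiver $q$ is $\lambda\,\ev(f)$, where $f=\widehat\bH_q\sum_e\bJ_e\omega_e$. This is an integer polynomial with coefficients $O(Q)$, supported on a fixed set of $T=n(D+c)^{\nu+1}$ monomials. Choose $Q=\lfloor P^{1/(2T+4\epsilon)}\rfloor$. For almost every $(u,t)$, distinct polynomials $f$ then give outputs that differ by at least a constant times $\sqrt P\,Q^{-T-\epsilon}\geq Q^\epsilon$. So Receiver $q$ recovers $f$, and hence $\omega$, with error probability tending to $0$ as $P\to\infty$.

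By Fano's inequality and the coding theorem for finite compound channels, an outer code over the symbols $\omega$ achieves rate $(1-o(1))\rho D^{\nu+1}\log Q$. The leakage remains zero when fresh shares are drawn for each channel use. The resulting degrees of freedom are $\rho D^{\nu+1}/(T+2\epsilon)$, which tends to $\rho/n=1-1/(m^2-m+1)$ as $D\to\infty$.

It remains to pass from almost every $(u,t)$ to almost every channel. For this type, $\widehat\bA_q$ and $\widehat\bB_e$ do not involve $t$. By Fubini's theorem, we can fix $t$ and the coefficients of $\widehat\bG$ so that $\bG=\ev(\widehat\bG)$ is invertible and the above holds for almost all $(\bA_q,\bB_e)$ and all $D$. The map $(\bA_q,\bB_e)\mapsto(\bA_q,\bB_e\bG)$ is then a linear bijection onto the space of channels. \hfill\QED

\section{Conclusion}
For generic linear keys over large fields, the tradeoff between groupcast rate and broadcast bandwidth is determined by dimension counts on nested pairs of subspaces. These counts bound every scheme, and one nonlinear construction approaches them with zero error and zero leakage, for all numbers of receivers and all key dimensions.

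Our achievability result is asymptotic in the field size. It does not determine the exact capacity over a fixed field, or for key matrices with special structure. For equal key dimensions, we also do not know a general closed form for the linear program at the at most three exceptional values of $\min(N,E)$.

\end{document}
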